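\documentclass[11pt,a4paper]{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\lab}[1]{\langle #1\rangle}

\begin{document}
\title[Strong minimal covers and minimal degrees below $\mathbf{0}'$]{Strong minimal covers and the minimal degrees below $\mathbf{0}'$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a minimal degree below $\mathbf{0}'$ which satisfies the cupping property, and so has no strong minimal cover. Yates' question therefore has a negative answer in the $\Delta^0_2$ degrees, and also among the degrees which are not fixed point free.
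\end{abstract}

\maketitle

\section{Introduction}

Spector \cite{CS} showed that minimal Turing degrees exist, and Sacks \cite{GS} found one below $\mathbf{0}'$. Yates asked whether the two element initial segment given by a minimal degree can always be continued to a three element chain.

\begin{defin}
A degree $\mathbf{c}$ is a \textbf{strong minimal cover} for $\mathbf{a}$ if the degrees strictly below $\mathbf{c}$ are exactly those $\leq \mathbf{a}$. A degree $\mathbf{a}$ satisfies the \textbf{cupping property} if each $\mathbf{c}>\mathbf{a}$ is equal to $\mathbf{a}\vee\mathbf{b}$ for some $\mathbf{b}<\mathbf{c}$. A degree with the cupping property clearly has no strong minimal cover.
\end{defin}

\begin{ques}[Yates]
Is there a strong minimal cover for every minimal degree?
\end{ques}

Two theorems give a positive answer for large classes of degrees. Ishmukhametov \cite{SI} proved that every c.e.\ traceable degree has a strong minimal cover. Together with the work of Downey, Jockusch and Stob \cite{DJS}, this shows that a c.e.\ degree has a strong minimal cover iff it is array computable. Lewis \cite{AL1} proved that a hyperimmune-free degree has a strong minimal cover provided that it is not fixed point free (FPF), that is, provided that it computes no diagonally noncomputable function. For a survey see \cite{AL3}. The question in its global form has recently been settled.

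\begin{theo}[Srinivasan \cite{KS}]
There is a hyperimmune-free minimal degree which satisfies the cupping property.
\end{theo}

By Lewis' theorem such a degree must be FPF, and so there are two reasons why it cannot lie below $\mathbf{0}'$. Every non-zero degree below $\mathbf{0}'$ is hyperimmune \cite{MM}. Also, every FPF degree below $\mathbf{0}'$ bounds a non-zero c.e.\ degree \cite{AK}, and hence is not minimal.

Thus the minimal degrees below $\mathbf{0}'$ are not FPF, and like all minimal degrees they are array computable \cite{DJS}. They share these two properties with all of the degrees covered by the theorems of Ishmukhametov and Lewis, and one might expect a common generalization of those theorems to give a positive answer to Yates' question below $\mathbf{0}'$. We show that the answer is negative here too.

\begin{theo} \label{main}
There is a minimal degree $\mathbf{a}<\mathbf{0}'$ which satisfies the cupping property.
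\end{theo}

The cupping property holds with respect to all $\mathbf{c}>\mathbf{a}$. Since the witness for $\mathbf{c}$ lies below $\mathbf{c}$, it also holds inside any ideal containing $\mathbf{a}$. With the remarks above this gives:

\begin{coro}
Yates' question has a negative answer in $\mathcal{D}[\leq \mathbf{0}']$.
\end{coro}

\begin{coro}
There is a minimal degree which is not FPF and has no strong minimal cover. In particular, `hyperimmune-free' cannot be replaced in Lewis' theorem by `array computable', or even by `minimal'.
\end{coro}

The usual way to cup $A$ to $C>_T A$ is to code $C$ into a path through an $A$-computable perfect tree, none of whose paths computes $A$ \cite[\S 3]{AL1}. By \cite{AL2} there is no such tree when $A$ is of minimal degree. Srinivasan gets around this by building a tree on which every path that computes $A$ is itself $A$-computable. We borrow the idea of tolerating exceptional paths, but his construction rests on effective compactness and truth-table reductions, and ours has to proceed differently.

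We work in two steps. First we build an $A$-computable perfect tree $T$ on which each functional computes $A$ from only finitely many paths. We are not able to make these paths $A$-computable, but $A$ will approximate each of them. Then, for each such path $X$, we build a second, partial, tree which grows only along the approximations to $X$. If $X\not\leq_T A$, then the path that $X$ selects on the second tree does not compute $A$. This second step requires minimality to be achieved by delayed splitting, in the spirit of \cite{KL} and \cite[\S 2]{AL1}.

Section 2 contains the finite combinatorics. Section 3 sets out the way in which strategies interact, Section 4 defines them, and Section 5 is the verification.

We regard the Turing functionals $\Psi_e$ as uniformly computable monotone maps on finite sequences of numbers, each functional having infinitely many indices. Two sequences are \textbf{$\Psi$-split} if their $\Psi$-values are incompatible. The word `string' means binary string, $\lambda$ is the empty string, and $[s]$ is the set of infinite binary sequences extending $s$. A number chosen during a procedure is \textbf{large} if it exceeds the length of every string which has appeared so far.

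\section{Blocking families}

We shall build $A$ as a sequence of numbers, whose entries code successive levels of $T$ together with some labels.

\begin{defin}
A \textbf{node} is a non-empty finite sequence $p$ of (codes for) pairs $(L_k,a_k)$. Here $a_k\in\omega$ is a \textbf{label}, $L_k$ is a non-empty set of strings of the same length $h_k$, we have $0<h_0<h_1<\cdots$, and $L_k$ is the set of initial segments of length $h_k$ of the strings in $L_{k+1}$. The strings in the last $L_k$ are the \textbf{leaves} of $p$, and their length is the \textbf{height} $h(p)$. Note that $|p|\leq h(p)$.

A \textbf{thin extension} of $p$ of height $H>h(p)$ is obtained by adding one entry, which contains exactly one extension of length $H$ of each leaf. Its label is $0$ unless we say otherwise.
\end{defin}

\begin{defin}
A \textbf{region} is a clopen set $R\subseteq 2^\omega$. A string $s$ is \textbf{in} $R$ if $[s]\subseteq R$. A node \textbf{decides} $R$ if each of its leaves is in $R$ or in the complement of $R$.

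Let $F$ be a finite non-empty set of pairwise incompatible nodes which decide $R$. An \textbf{$R$-choice} for $F$ assigns to each $p\in F$ a leaf of $p$ in $R$. We say that $F$ \textbf{blocks} $R$ if every $R$-choice assigns compatible leaves to two different members of $F$.
\end{defin}

A single node blocks $\emptyset$. If $F$ blocks $R$, then it blocks every subregion which its members decide.

The basic example consists of $k+1$ incompatible nodes with the same $k$ leaves. Think of these as candidates for being an initial segment of $A$. A functional which hopes to compute $A$ from a path through $T$ cannot give each candidate a leaf of its own. Our difficulty is that the candidates have to be extended, and acquire new leaves, while we wait for computations to converge. The remedy is to extend them one at a time, each in all possible thin ways first.

\begin{lem} \label{pull}
Let $F$ be a finite set of nodes which decide $R$, partitioned into classes $F_1,\dots,F_k$. Let $H_1<\dots<H_{k+1}$ exceed the heights of these nodes. Suppose that for each $p\in F_i$ we have a set $E_p$ of strings in $R$, with lengths in $[H_i,H_{i+1})$, such that every thin extension of $p$ of height $H_i$ has a leaf with an extension in $E_p$.

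Then we can choose a leaf $s(p)$ in $R$ of each $p\in F$ so that, whenever $p,q$ are in different classes and $s(p),s(q)$ are compatible, some string in $E_p$ is compatible with some string in $E_q$.
\end{lem}

\begin{proof}
Each $p\in F_i$ has a leaf $s(p)$, all of whose extensions of length $H_i$ have extensions in $E_p$. Otherwise we could form a thin extension from counterexamples. This leaf is in $R$, since $p$ decides $R$.

Suppose that $p\in F_i$, $q\in F_j$, $i<j$, and that $s(p),s(q)$ are compatible. Take a common extension of length $H_i$ and extend it to $d\in E_p$. Since $|d|<H_j$, we can extend $d$ to length $H_j$, and then to a member of $E_q$.
\end{proof}

\begin{defin}
Let $F$ be a finite set of pairwise incompatible nodes, partitioned into classes. The classes are singletons unless we say otherwise. In a \textbf{round} on $F$ we take the classes in turn. For each class we choose a large $H$, form all thin extensions of height $H$ of its members, and extend each of these to one or more nodes. The \textbf{result} is the finite set of nodes so obtained, which we assume to be pairwise incompatible.
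\end{defin}

\begin{lem} \label{round}
Let the members of $F$ decide $R$, let $F'$ be the result of a round on $F$, and let $s'$ be an $R$-choice for $F'$. There is an $R$-choice $s$ for $F$ such that, whenever $p,q$ are in different classes and $s(p),s(q)$ are compatible, there are $p'\supset p$ and $q'\supset q$ in $F'$ with $s'(p'),s'(q')$ compatible.

In particular, if the classes are singletons and $F$ blocks $R$, then $F'$ blocks $R$.
\end{lem}

\begin{proof}
Apply Lemma \ref{pull} with $E_p=\{s'(p'):p\subset p'\in F'\}$.
\end{proof}

The next observation is familiar from many minimal degree constructions.

\begin{lem} \label{select}
Given at most $n$ sets, each consisting of $n$ pairwise incompatible finite sequences, we can pick one member of each so that those picked are pairwise incompatible.
\end{lem}

\begin{proof}
Pick a longest sequence among all those given. It is compatible with at most one member of each other set. Remove these members and use induction.
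\end{proof}

For the sake of minimality we need blocking families whose members are pairwise $\Psi$-split. We cannot expect to find one for a given region $R$, since $\Psi$ might simply output the leftmost path through the tree in $R$. The main combinatorial point is that $\Psi$ cannot obstruct us in two disjoint regions at once.

\begin{lem} \label{halve}
Let $R_0,R_1$ be disjoint regions decided by the members of $F$, and suppose that $F$ blocks $R_0\cup R_1$. Let $h$ be the greatest height of a member of $F$, and put $w=2^h$. Suppose that three successive rounds, with results $F^1,F^2,F^3$, are carried out as follows.
\begin{enumerate}
\item Each thin extension is extended to $w^2$ pairwise $\Psi$-split nodes, whose $\Psi$-values are longer than those of the nodes produced for earlier members of $F$. Let $n$ bound the lengths of the $\Psi$-values on $F^1$.
\item Each thin extension is extended to a node $q$ with $|\Psi(q)|\geq n$.
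\item The members $q$ of $F^2$ are put into classes according to $\Psi(q)\upharpoonright n$. The thin extensions for each class are extended to pairwise $\Psi$-split nodes.
\end{enumerate}
Then $F^3$ is pairwise $\Psi$-split, and blocks $R_0$ or $R_1$.
\end{lem}

\begin{proof}
The first claim is clear. Suppose that $F^3$ blocks neither region. For each region take a choice of pairwise incompatible leaves, and apply Lemma \ref{round} twice. The first application gives a choice for $F^2$ in which nodes with compatible leaves belong to the same class. After the second, each $q\in F^1$ has two \emph{chosen} leaves, one in each region, and:
\begin{itemize}
\item[$(*)$] if $q,q'\in F^1$ have compatible chosen leaves, then $\Psi(q)$ and $\Psi(q')$ are compatible.
\end{itemize}

List $F$ as $p_1,p_2,\dots$ in the order of the first round. Call a string $d$ of length $h$ \emph{$i$-rich} if there are $w$ pairwise $\Psi$-split members of $F^1$, each of which extends one of $p_1,\dots,p_i$ and has a chosen leaf extending $d$. No string is $0$-rich. We claim that each $p_i$ has a leaf in $R_0\cup R_1$, all of whose extensions of length $h$ are $i$-rich but not $(i-1)$-rich. Such leaves are pairwise incompatible, so the claim contradicts the hypothesis on $F$.

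Suppose that the claim fails for $i$. Each leaf $s$ of $p_i$ in $R_0\cup R_1$ then has an extension $d_s$ of length $h$ which is either $(i-1)$-rich or not $i$-rich. Call $s$ \emph{old} in the first case. There are at most $w$ leaves. So by Lemma \ref{select} we can pick, for the old leaves $s$, pairwise $\Psi$-split $q_s\in F^1$ such that $q_s$ extends one of $p_1,\dots,p_{i-1}$ and has a chosen leaf extending $d_s$.

One of the thin extensions of $p_i$ in the first round passes through this chosen leaf for each old $s$, and through $d_s$ for the other $s$. Let $q$ be any of the $w^2$ nodes produced from it. The two chosen leaves of $q$ extend different leaves $s,s'$ of $p_i$. If both were old then, by $(*)$ and the condition on lengths, $\Psi(q)$ would extend both $\Psi(q_s)$ and $\Psi(q_{s'})$. This is impossible, so $q$ has a chosen leaf extending some $d_s$ which is not $i$-rich. But the same $s$ must occur for $w$ of the nodes $q$, which makes $d_s$ $i$-rich.
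\end{proof}

\section{Servers and waits}

The construction is a single computable procedure, in which only one strategy acts at a time. A strategy obtains new nodes by asking those of higher priority for them. When it has to wait for something to happen, it runs a fresh version of the remainder of the construction in the meantime. In this section we make these two mechanisms precise.

\subsection{Marks and developments}

Certain strategies will be called \textbf{$\G$-strategies}. Each of these, $\gamma$ say, has an index $e(\gamma)$ and a string $z(\gamma)$, and from time to time creates a new \textbf{mark} $m$. The mark records its creator, a node $p_m$, and strings $c_m,d_m$. It comes with four new labels $\lab{m,i}$, for $i<4$, from which these data can be read. Only $\gamma$ writes these labels into nodes, and it does so only when it creates $m$. A sequence \textbf{carries} $\lab{m,i}$, and carries $m$, if one of its entries has that label.

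Marks are the places at which the second tree will branch. If $A$ carries one of the four labels, we shall want to go back and explore the other three. Doing so creates more marks, for which we may want the same. The grades below measure how many times this can be repeated.

\begin{defin}
Fix a finite set of $\G$-strategies, and for each of them a region $U_\gamma$, its \textbf{scope}. Only the marks of these strategies are taken into account.

An \textbf{item} is a set of nodes together with a region which it blocks. A \textbf{plain} item is a single node with the region $\emptyset$. An \textbf{$\lab{m,i}$-item}, or item with \textbf{tag} $\lab{m,i}$, consists of nodes which carry $\lab{m,i}$, and has the region $U_\gamma-[c_m]$, where $\gamma$ created $m$.

A \textbf{$g$-development} of an item $x$, over some period of the construction, is a finite set of items, each with a \textbf{grade} in $\omega$. One item is \textbf{principal} and has grade $g$. The others have tags, and grades less than $g$. We require that:
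\begin{itemize}
\item[(D1)] each of their nodes extends a node of $x$, and any mark which it carries beyond that node was created during the period;
\item[(D2)] if a node of an item of grade $k>0$ carries a mark $m$ created during the period, then for each $i<4$ there is a non-principal $\lab{m,i}$-item of grade at least $k-1$.
\end{itemize}
\end{defin}

\begin{lem} \label{comp}
Suppose that some items $y$ in a $g$-development of $x$ are later replaced by developments of $y$, whose principal items take over the grades and tags of the items replaced. Then the result is a $g$-development of $x$ over the whole period.

The same holds if the nodes of the principal item are developed separately, any number of times, as plain items of grade $g$, and some of the resulting principal nodes are collected into a new principal item.
\end{lem}

\begin{proof}
Only (D2) needs checking. Consider an item of grade $k>0$ in the development replacing $y$, and a relevant mark on one of its nodes. If the mark was created during that development, then (D2) for that development applies. Otherwise the mark is on a node of $y$, whose grade is at least $k$. So suitable items existed before, and each has been kept or replaced by one with the same tag and grade. This last remark also deals with items which are not replaced.
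\end{proof}

\subsection{Servers}

A \textbf{cluster} consists of a node called its \textbf{base}, a plain item whose node is called its \textbf{head}, and finitely many tagged items. All nodes of these items extend the base.

A \textbf{server} is a procedure which supplies a \textbf{client} with clusters. It has a finite set of $\G$-strategies with scopes, as above, and a number $N\geq 1$. The client makes a \textbf{call} by handing back one cluster $K$, which cannot be used again, with a finite non-empty list of requests. Repetitions are allowed. Each request specifies a grade $g$, and is of one of three kinds.
\begin{itemize}
\item An \textbf{extension request} names a node $p$ extending the head of $K$. The answer is one cluster, with base $p$, which is a $g$-development of $\{p\}$.
\item An \textbf{opening request} names a tagged item $x$ of $K$. The answer is a finite set of clusters, each a $g$-development of $x$, whose heads together block the region of $x$.
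\item A \textbf{choice request} names $N$ pairwise disjoint regions decided by the head of $K$. The answer is a finite set of clusters, each a $g$-development of that head, whose heads together block one of these regions.
\end{itemize}
In the last two cases the clusters have the same base as $K$. All developments are over the period of the call, and have the head as principal item. Different requests are answered by different clusters. A server may fail to answer, by entering a wait which never ends.

The \textbf{basic server} has no $\G$-strategies and has $N=1$. Its clusters have no tagged items. It answers an extension request with a thin extension of $p$ which has a fresh label. It answers a choice request with $k+1$ thin extensions of the head, where $k$ is the number of its leaves. These have the same leaves, but different fresh labels. Because the labels are fresh, the heads of the clusters held by its client at any time are pairwise incompatible.

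A client organizes its clusters into \textbf{pools}. A pool is a finite set of clusters with a finite set of graded items. Each item is either \textbf{closed}, meaning that it is a tagged item of one of the clusters, or \textbf{open}, meaning that it is a set of heads. The open items are pairwise disjoint.

Given an item $y$ of a pool and a grade $g$, the client can obtain a $g$-development of $y$ whose principal item is open, and has the same region and tag. If $y$ is closed it makes an opening request, and if $y$ is plain it makes an extension request. Otherwise it performs a round on $y$, making an extension request for each thin extension, and Lemma \ref{round} applies. In each case the heads received form the principal item, and the tagged items of their clusters are the other items.

This can be done for several items at once, and several times for each, with at most one call on each cluster. We call this a \textbf{sweep}. The various developments occupy disjoint sets of clusters. Unless we say otherwise, a sweep replaces each item of the pool by one development of its own grade. Similarly, when a client calls on a single cluster of a pool, it includes opening requests for the closed items of the pool in that cluster, and replaces them by the resulting developments. By Lemma \ref{comp}, a pool which is a development remains one under these operations.

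A strategy which is the client of one server may in turn act as a server. Each cluster that it supplies is then backed by a pool, and the items of the cluster are items of that pool. It can produce the \textbf{default answer} to a call as follows. It sweeps the pool, passing on extension and choice requests as they stand, and developing the item named in each opening request. It then treats each cluster received as a pool by itself. All our servers, apart from the basic one, are variations on this, and will visibly satisfy:
\begin{itemize}
\item[(S1)] Different clusters are backed by disjoint pools. The head of a cluster is the head of a cluster in its pool, and all clusters in the pool have bases extending its base.
\item[(S2)] Each call gives rise to a call to the next server up. The head answering an extension request extends a head which that server supplied, during the call, in answer to an extension request.
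\end{itemize}
By (S1), the heads of the clusters held by any client are pairwise incompatible.

One simple server is the \textbf{relay with margin $g$}. It has the same $\G$-strategies, scopes and $N$ as the server above it, and each of its clusters is a cluster of that server with some tagged items hidden. It passes each call on with two changes. It adds $g$ to the grade of each request. It also adds a request for every item of the cluster handed back, hidden or not, with the grade of that item: an extension request for the head, and an opening request for each other item. It \emph{keeps} the answers to these added requests. In the other answers it hides the items of grade less than $g$, and shows the rest with their grades reduced by $g$. This preserves (D1) and (D2).

\subsection{Waits}

An \textbf{agenda} is a list of strategies. To \emph{start} an agenda on a cluster is to start a new copy of its first strategy, as a client holding that cluster. The remainder of the list is the agenda of that strategy.

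Let $x$ be an open item, of grade $g$ and with region $R$, in a pool of a strategy $\alpha$. Unless $x$ is plain we suppose that a $\G$-strategy $\gamma$ is specified, and speak of a \textbf{$\gamma$-wait}. For an $\lab{m,i}$-item, $\gamma$ is always the creator of $m$. Given an agenda and an ending condition, $\alpha$ \textbf{waits on $x$} as follows.

It sets up a relay with margin $g$ on the clusters whose heads make up $x$. The closed items of the pool in these clusters are treated as hidden items. Then it takes each node $p$ of $x$ in turn, and asks the relay, with grade $0$, for all thin extensions of $p$ of some large height. For each cluster in the answer in turn, with head $q$ say, it runs a \textbf{trial}. This means that it starts the agenda on that cluster, with the relay as server. The trial \textbf{stops} when we find a string $d$ such that
\[ d \mbox{ extends a leaf of } q \mbox{ in } R, \quad\mbox{and}\quad \Psi_{e(\gamma)}(d)\supseteq p . \]
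If $x$ is plain, then the first trial never stops.

The stopping condition and the ending condition are tested each time the relay answers a call, before its client resumes. Searches for a string $d$ are bounded by the current time, and all other conditions will be decidable and are tested exactly. When a trial stops, or the wait ends, all strategies started within it are cancelled, but $\alpha$ retains the clusters of the relay.

At the time of a test, a node is \textbf{available} if it is the head of a cluster which the relay has shown and which has not been handed back, or of a cluster which the relay has kept in answer to an added request for a head. Thus any head ever shown has an available extension at all later tests.

\begin{lem} \label{wait}
A wait never runs out of trials. When it ends, any item made up of available nodes can be taken as the principal item of a $g$-development of $x$. Every other item of the pool is unchanged, or has been replaced by a development with the same grade and tag.
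\end{lem}

\begin{proof}
Suppose that all trials stop, and let $E_p$ consist of the strings $d$ found for $p$. Since $x$ blocks $R$, Lemma \ref{pull} gives compatible $d\in E_p$ and $d'\in E_{p'}$ with $p\neq p'$. This is impossible, since their values under $\Psi_{e(\gamma)}$ extend the incompatible nodes $p$ and $p'$.

Now consider the items which currently descend from the nodes of $x$ through successive requests, whether shown, hidden or kept. The heads of a kept answer to an opening request count as one tagged item. Give each item the minimum of $g$ and its unreduced grade, so that shown items have grade $g$. With these grades, a call replaces an item $y$ by items of no greater grade, one of which has the same grade and tag as $y$. So (D1) and (D2) hold over the period of the wait, by the argument of Lemma \ref{comp}. At the end we collect the desired available nodes into the principal item, drop the other plain items, and lower to $g-1$ the grade of each other item of grade $g$. If $g=0$ we drop those items too. The last claim holds because of the added requests.
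\end{proof}

\section{The strategies}

Every strategy begins in the same way. It extends the head of the cluster it is given to a node in which each leaf has at least two extensions. This node is its \textbf{root}. It makes an extension request of grade $0$ for the root, and from then on works only with the answer, whose head is its \textbf{first head}. When we say that a strategy \textbf{serves}, we mean that it now starts its agenda on this cluster, with itself as server. In a wait, a strategy uses its own agenda unless we say otherwise. Throughout this section $N$ and $U_\gamma$ refer to the server of the strategy being described.

\subsection{The $\G$-strategies}

A $\G$-strategy has the form $\gamma=\G(e;z_0,\dots,z_k)$, where $\lambda=z_0\subset\dots\subset z_k$ are strings. We put $e(\gamma)=e$ and $z(\gamma)=z=z_k$. The strategy works on the assumption that $\Psi_e$ computes $A$ from exactly one path through $T$ extending $z$. The strings $c_m$ in its marks are approximations to this path.

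We first describe its second tree. For a node $p$ we define a map $S_p$, from a finite maximal antichain of strings to pairwise incompatible strings. Start with the map $\lambda\mapsto\lambda$, and go through the marks of $\gamma$ on $p$ in order. At a label $\lab{m,i}$, let $\sigma_m$ be the initial segment of $c_m$ in the current domain. Replace it by its two immediate extensions, and let
\[ \sigma_m b\ \mapsto\ d_m b', \qquad \mbox{where } b,b'\in\{0,1\} \mbox{ and } b'\equiv b+i \pmod 2 . \]
The \textbf{target} $t(m,i)$ is the value given here to the extension $\sigma_m b$ which is an initial segment of $c_m$.

This will make sense for the following reasons. A node carrying $m$ will carry it only once, will extend $p_m$, and will have no mark of $\gamma$ between $p_m$ and $m$. So $\sigma_m$ depends only on $m$. We shall have $|c_m|=h(p_m)>|\sigma_m|$. Finally, $d_m$ will extend $u=S_{p_m}(\sigma_m)$.

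The string $d_m$ is chosen as follows. Say that $j\leq |p_m|$ is \textbf{eligible} at $m$ if $\Psi_j(u)$ is compatible with $p_m$, but there is $d\supseteq u$ with $|d|\leq |p_m|$ such that $\Psi_j(d)$ is incompatible with $p_m$. If some $j$ is eligible then the least one \textbf{acts}, and $d_m$ is the first such $d$ for that $j$. Otherwise $d_m=u$.

\vspace{4pt}\noindent\textbf{The case $k<N$.} Here $\gamma$ serves. It has the same $N$, $\G$-strategies and scopes as its server, except that it adds itself, with scope $[z]$. On a call it forms the default answer. Then for each extension request, of grade $g$ say, it modifies the answering pool as follows. Let $p$ be its head.

\begin{enumerate}
\item Wait on $\{p\}$ until, for some $c\supset z$ of length $h(p)$, a set $F$ of available nodes blocks $[z]-[c]$. The agenda for this wait lists $\G(e;z_0,\dots,z_k,z')$ for every $z'\supset z$ of length $h(p)$, and continues with the agenda of $\gamma$. When the wait ends, make $F$ the principal item, with region $[z]-[c]$.

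\item Sweep the pool, making one extra development of $F$. Perform a $\gamma$-wait on its principal item, until we find that $c$ is a leaf of $p$ and that $\Psi_e(d)\supseteq p$ for some $d\supseteq c$. Then discard the extra development.

\item Create a mark $m$ with $p_m=p$ and $c_m=c$. Sweep the pool, making five developments of the principal item. In four of them use grade $g-1$, and give the thin extensions the labels $\lab{m,0},\dots,\lab{m,3}$ respectively. Their principal items become $\lab{m,i}$-items. Omit these four if $g=0$. In the fifth use grade $g$ and the label $\lab{m,0}$, and take one of its principal nodes as the new head.
\end{enumerate}
By Lemmas \ref{comp} and \ref{wait} the resulting pool satisfies (D2) for the marks of the other $\G$-strategies, and step (3) ensures it for $m$. So it is a correct answer.

\vspace{4pt}\noindent\textbf{The case $k=N$.} Here $\gamma$ just makes a choice request for the regions $[z_j]-[z_{j+1}]$, for $j<N$. It can never resume after this request. For $\gamma$ runs inside a step (1) wait of each $\G(e;z_0,\dots,z_j)$ with $j<N$, and by (S1) the heads in an answer would be available in all of these waits. One of the waits would therefore have ended, cancelling $\gamma$.

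\subsection{The $\M$-strategies}

The strategy $\mu=\M(e;\pi)$ deals with the minimality requirement for $\Psi=\Psi_e$. In this subsection `split' means $\Psi$-split. The parameter $\pi$ is a finite list of \textbf{pending} triples $(\gamma,R,n)$. For each $\G$-strategy $\gamma$ of the server, let $V_\gamma$ be $U_\gamma$ with the regions of the pending triples for $\gamma$ removed. The strategy $\mu$ regards each $\lab{m,i}$-item as having the smaller region $V_\gamma-[c_m]$. It uses two kinds of wait.

\begin{itemize}
\item A \textbf{splitting wait} is made on a plain item, with parameters $n,l$. It ends when there are $n$ pairwise split available nodes whose $\Psi$-values have length at least $l$.
\item A \textbf{conversion wait} is made on an open $\lab{m,i}$-item, with a parameter $n$. Let $R=V_\gamma-[c_m]$ be its region. The wait ends when there are $n$ pairwise split nodes, and for each of them a pairwise split set of available extensions which blocks $R$. The agenda for this wait is $\M(e;\pi')$ followed by the agenda of $\mu$, where $\pi'$ is $\pi$ with $(\gamma,R,n)$ added.
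\end{itemize}
Thus each pending triple belongs to a conversion wait inside which $\mu$ is running. The pending regions for each $\gamma$ are pairwise disjoint, and are decided by all nodes which $\mu$ handles.

By Lemma \ref{wait}, either kind of wait gives $n$ \textbf{options} for a development of the item, with the same grade, region and tag. The principal items of the options lie above $n$ pairwise split nodes.

In the next three lemmas, to say that $\mu$ \emph{can} do something means that it has an effective procedure for doing so, which terminates provided that its calls are answered and its waits end. Two sets of items are \textbf{separated} if each node of the one is split from each node of the other. This remains true when items are replaced by developments.

\begin{lem} \label{sep}
Given two pools whose items are plain or tagged, $\mu$ can separate them, by repeatedly replacing items by developments with the same grade, region and tag.
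\end{lem}

\begin{proof}
Let $X$ and $Y$ be sets of items from the two pools. We show that $\mu$ can separate the descendants of $X$ from those of $Y$. This is trivial if either set is empty. Otherwise we use induction on the sum of the greatest grades in $X$ and in $Y$.

Sweep both pools, so that the members of $X\cup Y$ are replaced by open items. Wait on each of these with $n=|X|+|Y|$. By Lemma \ref{select}, we can choose options whose principal items are pairwise separated. Let $X_0$ and $Y_0$ be the sets of these principal items, and let $X_1$ and $Y_1$ consist of the other descendants of $X$ and $Y$. The grades in $X_1$ are below the greatest grade in $X$, and similarly for $Y_1$.

Now apply the induction hypothesis to $X_0\cup X_1$ and $Y_1$. Then apply it to the descendants of $X_1$ and the descendants of $Y_0$. This deals with all remaining pairs.
\end{proof}

The nodes within a single pool need not be split from each other. It is in this sense that splitting is delayed.

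\begin{lem} \label{choice}
Suppose given a pool which is a development with a plain principal item, and $2N$ pairwise disjoint regions decided by its node. Then $\mu$ can turn the pool into a development, of the same grade, whose principal item is open, pairwise split, and blocks one of these regions.
\end{lem}

\begin{proof}
Pair off the regions, and make a choice request for the $N$ unions. Carry out the three rounds of Lemma \ref{halve} on the heads received. Each thin extension is obtained by an extension request, and is extended by a splitting wait. In the third round, take $n$ to be the number of thin extensions for the class, and choose among the options by Lemma \ref{select}. The pool remains a development by Lemmas \ref{comp} and \ref{wait}.
\end{proof}

\begin{lem} \label{dist}
Suppose that a pool is a $g$-development of $x$, and that its principal item $F$ is open, pairwise split and blocks $R$. Then $\mu$ can produce pairwise separated pools, each a $g$-development of $x$ with a plain principal item, whose principal nodes together block $R$.
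\end{lem}

\begin{proof}
Sweep the pool. Let $Y$ be the pool formed by the developments of the non-principal items. For $a\in F$, let $F_a$ be the set of new principal nodes which extend $a$. All nodes in the clusters of $F_a$ extend $a$.

Take each $a\in F$ in turn, and choose a large $H$. Call on each cluster of $F_a$, requesting with grade $g$ all thin extensions of its head of height $H$. Add to $Y$ the developments of the closed items in these clusters. Regard each cluster which answers an extension request as a new pool. By Lemma \ref{sep}, separate these new pools from each other and from $Y$.

Let $P_1,\dots,P_k$ be all the new pools, for all $a$. They are pairwise separated, since $F$ is pairwise split. A pool made for $a$ is also separated from the final $Y$, since items added to $Y$ later lie above other members of $F$. Now sweep $Y$, making $k$ developments of each item, to obtain pools $Y_1,\dots,Y_k$. Separate these from each other.

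The pools $P_j\cup Y_j$ are pairwise separated, and each is a $g$-development of $x$ by Lemma \ref{comp}. Their principal nodes arise from $F$ by two rounds, the second of which has the classes $F_a$. By Lemma \ref{round}, every $R$-choice for $\bigcup_a F_a$ gives compatible leaves to nodes in different classes. A second application of that lemma shows that the principal nodes block $R$.
\end{proof}

We can now give the instructions for $\mu$.

\vspace{4pt}\noindent\textbf{The case that every $\gamma$ has fewer than $2N$ pending triples.} Here $\mu$ serves, with the same $\G$-strategies as its server, the scopes $V_\gamma$, and the number $2N$. It answers a call as follows.
\begin{enumerate}
\item Sweep as for the default answer, but treat each choice request as an extension request for the head. Put the development for each request into a pool of its own.
\item Separate these pools from each other, by Lemma \ref{sep}. The pools for extension requests are now the answers to those requests.
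\item For an opening request, make a conversion wait with $n=1$ on the principal item. For a choice request, apply Lemma \ref{choice}. In either case Lemma \ref{dist} then gives the answer.
\end{enumerate}
The nodes of the new clusters extend nodes of the cluster handed back. So by induction:
\begin{itemize}
\item[$(\dagger)$] between calls, the clusters which $\mu$ has supplied, and which have not been handed back, are pairwise separated.
\end{itemize}

\vspace{4pt}\noindent\textbf{The case that some $\gamma$ has $2N$ pending triples $(\gamma,R_i,n_i)$.} Here $\mu$ makes a splitting wait on its first head, to obtain $\sum_i n_i$ pairwise split nodes. It applies Lemma \ref{choice} to each of them, with grade $0$ and the regions $R_i$. It can never finish doing so. For then, for some $i$, at least $n_i$ of the resulting families would block $R_i$. Their members would be available in the corresponding conversion wait, by (S1), and so that wait would have ended, cancelling $\mu$.

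\subsection{The remaining strategies}

Let $\gamma$ be a $\G$-strategy of the server.

The strategy $\E(\gamma)$ serves to make the approximations $c_m$ converge, but does not act as a server. It makes an extension request of grade $1$ for its first head. By (S2), the head of the answer carries a mark $m$ which $\gamma$ created during this call. By (D2), the answer contains an $\lab{m,0}$-item. The strategy opens this item and waits on it, with no ending condition.

The strategy $\Hs(\gamma,j)$ makes $\Psi_j$ commit itself on the second tree. It serves as a relay with margin $1$, with one addition. Before passing an answer on, it takes each $\lab{m,i}$-item which it has just opened and kept, where $m$ is a mark of $\gamma$. It waits on this item until we find $d\supseteq t(m,i)$ such that $\Psi_j(d)$ carries $\lab{m,i}$.

\vspace{4pt}\noindent\textbf{The construction.} Take a cluster of the basic server whose base and head are some fixed node. Start on it the agenda
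\[ \G(0;\lambda),\ \M(0;\emptyset),\ B_0,\ \G(1;\lambda),\ \M(1;\emptyset),\ B_1,\ \dots \]
When the symbol $B_j$ comes to the front of an agenda being started, it is replaced by a list of the strategies $\E(\gamma)$ and $\Hs(\gamma,j)$, for all $\G$-strategies $\gamma$ of the current server.

\section{The proof of Theorem \ref{main}}

\subsection{The true strategies}

We define \textbf{true} servers $\Sigma_n$ and \textbf{true} strategies $\alpha_n$. The strategy $\alpha_n$ will be a client of $\Sigma_n$ which is never cancelled, and all of its calls will be answered. Let $\Sigma_0$ be the basic server and let $\alpha_0$ be the first strategy started. Given $\alpha_n$, there are two cases.

Suppose first that $\alpha_n$ enters a wait which never ends. We call this wait \textbf{permanent}. By Lemma \ref{wait} it has a last trial, which never stops. Let $\Sigma_{n+1}$ be the relay of the wait, and let $\alpha_{n+1}$ be the strategy started for that trial.

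Otherwise every wait of $\alpha_n$ ends. Then $\alpha_n$ is not an $\E$-strategy. Nor does it fall under the second case for $\G$- or $\M$-strategies, since it would be cancelled. So it serves, and answers every call. Let $\Sigma_{n+1}=\alpha_n$, and let $\alpha_{n+1}$ be its client.

The root of $\alpha_{n+1}$ properly extends the first head of $\alpha_n$. Let $A$ be the union of these roots. Let $T$ be the set of initial segments of leaves of nodes $p\subset A$. Then $T$ is an $A$-computable tree with no dead ends, and it is perfect by the choice of roots.

By (S2), each true server receives infinitely many calls. So the ending condition of a permanent wait, and the stopping condition of its last trial, are tested infinitely often and always fail. By (S1), for $k\leq n$ the first head of $\alpha_n$ is the head of a cluster of $\Sigma_k$ whose base extends the root of $\alpha_n$. Hence:
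\begin{itemize}
\item[$(\ddagger)$] each true server supplies clusters whose heads and bases are arbitrarily long initial segments of $A$.
\end{itemize}

\begin{lem}
$A\leq_T\emptyset'$.
\end{lem}

\begin{proof}
Once the first call of $\alpha_n$ has been answered, all activity is that of $\alpha_n$, of strategies started below it, or of servers working on the resulting calls. By (S1), all clusters involved have bases extending the root of $\alpha_n$. So every strategy started later has a root extending that of $\alpha_n$. The roots of all strategies, listed in the order in which they are started, therefore form a computable approximation to $A$.
\end{proof}

\begin{lem} \label{prog}
Every strategy on the agenda of a true strategy, or of a permanent wait, has a true copy. For each $e$ there is a last true strategy of the form $\M(e;\pi)$. If the $\G$-strategy $\gamma$ is a true server, then there are infinitely many true copies of $\E(\gamma)$, and there is a true copy of $\Hs(\gamma,j)$ for each $j\geq e(\gamma)$.
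\end{lem}

\begin{proof}
The true strategies work through the agenda in order, except that two kinds of permanent wait put new strategies at the front.

A step (1) wait of $\G(e;z_0,\dots,z_k)$ adds finitely many $\G$-strategies, with $k+1$ in place of $k$. The number $N$ is the same for all true $\G$-strategies with index $e$, since no $\M$-strategy comes between them. As $k\leq N$, there are finitely many of them.

A conversion wait of $\M(e;\pi)$ adds one strategy, with one more pending triple. The servers of the true $\M$-strategies with index $e$ all have the same $N$ and the same finite set of $\G$-strategies. Since each $\gamma$ has at most $2N$ pending triples, this too happens finitely often.

Finally, a $\G$-strategy which is a true server is a $\G$-strategy of every later true server.
\end{proof}

\subsection{Minimality}

\begin{lem} \label{min}
If $\Psi_e(A)$ is total and incomputable, then $A\leq_T\Psi_e(A)$.
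\end{lem}

\begin{proof}
Put $Z=\Psi_e(A)$, and let $\mu$ be the last true strategy of the form $\M(e;\pi)$. Then $\mu$ has no permanent conversion wait.

Suppose that $\mu$ has a permanent splitting wait. The set $W$ of heads shown by its relay is c.e., and by $(\ddagger)$ contains infinitely many initial segments of $A$. For each $k$ there is $v\in W$ such that $\Psi_e(v)$ extends $Z\upharpoonright k$ but is not an initial segment of $Z$. Otherwise we could compute $Z$ by searching $W$. So $W$ contains infinitely many pairwise $\Psi_e$-split nodes, with arbitrarily long values. Each of them has an available extension at all later tests, and so the wait ends. This is a contradiction.

Hence $\mu$ is a true server. Consider any moment between calls to $\mu$. All heads which it supplies later extend nodes of its current clusters. So by $(\ddagger)$ one of the current clusters has a node $q\subset A$. By $(\dagger)$, this is the only current cluster with a node whose $\Psi_e$-value is an initial segment of $Z$. With an oracle for $Z$ we can find this cluster, and its base is an initial segment of $A$. By $(\ddagger)$, the bases found in this way are arbitrarily long.
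\end{proof}

\subsection{The paths which compute $A$}

Call a path $X$ through $T$ an \textbf{$e$-path} if $\Psi_e(X)=A$.

\begin{lem} \label{kill}
If $R$ is the region of a permanent $\gamma$-wait, then $R$ contains no $e(\gamma)$-path.
\end{lem}

\begin{proof}
Let $p\subset q\subset A$ be the nodes of the last trial. An $e(\gamma)$-path in $R$ would pass through a leaf of $q$ in $R$. A long enough initial segment of it would then stop the trial.
\end{proof}

Note that the scope of $\gamma$ for a true server is obtained from $[z(\gamma)]$ by removing the regions of finitely many permanent $\gamma$-waits. So it contains every $e(\gamma)$-path which extends $z(\gamma)$.

\begin{lem} \label{approx}
Let $X$ be an $e$-path. There is a $\G$-strategy $\gamma$ which is a true server, with $e(\gamma)=e$ and $z(\gamma)\subset X$. Moreover, $A$ carries infinitely many marks $m$ of $\gamma$, and the strings $c_m$ for these marks converge to $X$.
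\end{lem}

\begin{proof}
Let $\gamma$ be the last true $\G$-strategy with index $e$ such that $z=z(\gamma)\subset X$. It has no permanent step (1) wait, since then there would be a later one by Lemma \ref{prog}. Suppose that it has a permanent step (2) wait, for $p$ and $c$. Then $p\subset A$, and $c\subset X$ by Lemma \ref{kill}. So $c$ is a leaf of $p$, and a long initial segment of $X$ would end the wait. Hence $\gamma$ is a true server.

Each true copy of $\E(\gamma)$ has a permanent wait on an $\lab{m,0}$-item, for a new mark $m$. So $A$ carries infinitely many such marks, and the lengths $|c_m|=h(p_m)$ tend to infinity. Fix one of them. Then $[z]-[c_m]$ is covered by the regions of finitely many permanent $\gamma$-waits, namely this wait and those whose regions were removed from the scope. By Lemma \ref{kill}, $c_m\subset X$.

Now let $m'$ be any mark of $\gamma$ on $A$ so late that $p_{m'}$ extends the heads $q$ of the last trials of these waits. By step (2), $c_{m'}$ is a leaf of $p_{m'}$, and has an extension $d$ with $\Psi_e(d)\supseteq p_{m'}$. Since none of these trials stops, $[c_{m'}]$ is disjoint from all of their regions. As $c_{m'}\supset z$, we conclude that $c_{m'}\supseteq c_m$.
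\end{proof}

\subsection{Using the second tree}

\begin{lem} \label{second}
Let $X$ be an $e$-path with $X\not\leq_T A$. Then there is $D$ such that $A\oplus D\equiv_T X$ and $A\not\leq_T D$.
\end{lem}

\begin{proof}
Take $\gamma$ as in Lemma \ref{approx}. In this proof `mark' means a mark of $\gamma$ carried by $A$. Note that $A$ can list the marks $m$ in order, and that the nodes $p_m$ are increasing initial segments of $A$.

Let $S$ be the union of the maps $S_p$ for $p\subset A$. Since $c_m\rightarrow X$, induction on length shows that every initial segment of $X$ is $\sigma_m$ for some mark $m$. Put
\[ D=\bigcup_k S(X\upharpoonright k). \]
The map $S$ is partial $A$-computable, and preserves extension and incompatibility. So $A\oplus D\equiv_T A\oplus X\equiv_T X$.

Suppose towards a contradiction that $\Psi_j(D)=A$. We may assume that $j\geq e$, so that there is a true copy $\eta$ of $\Hs(\gamma,j)$.

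\vspace{4pt}\noindent\emph{The strategy $\eta$ is a true server.} Otherwise it has a permanent wait on some $\lab{m,i}$-item, and $A$ carries $\lab{m,i}$. The path $X$ is in the scope of $\gamma$ but not in the region of this item, so $c_m\subset X$. It follows that $t(m,i)\subset D$. Since $\Psi_j(D)=A$ carries $\lab{m,i}$, the wait would end.

\vspace{4pt}\noindent\emph{For almost all marks $m$, and all $i<4$, there is $d\supseteq t(m,i)$ such that $\Psi_j(d)$ carries $\lab{m,i}$.} Let $m$ be a mark which is not on the first head of $\eta$. By $(\ddagger)$, $\eta$ supplies a head $q\subset A$ carrying $m$. The cluster of $q$ is eventually handed back, since $\eta$ also supplies longer heads on $A$. Trace $q$ back through the requests from which it descends. We find a shown item, in a cluster which is later handed back, with a node which acquired $m$ during the call that produced this cluster. The unreduced grade of a shown item is at least $1$. So by (D2) the underlying cluster contains an $\lab{m,i}$-item for each $i$. When the cluster is handed back, $\eta$ opens these items and waits on them, and these waits end.

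\vspace{4pt}
Each of the strings $d_m0$ and $d_m1$ is the target $t(m,i)$ for two values of $i$, while $A$ carries only one of the four labels. So for almost all $\sigma$ in the domain of $S$, there is $d\supseteq S(\sigma)$ such that $\Psi_j(d)$ is not an initial segment of $A$. For such $\sigma$, let $n(\sigma)$ be the least $n\geq j$ for which some $d\supseteq S(\sigma)$, of length at most $n$, has $\Psi_j(d)$ incompatible with $A\upharpoonright n$. The function $\sigma\mapsto n(\sigma)$ is partial $A$-computable. Call $\sigma$ \emph{early} if $\sigma=\sigma_m$ for a mark $m$ with $|p_m|<n(\sigma)$.

\vspace{4pt}\noindent\emph{Almost every initial segment of $X$ is early.} Consider the marks $m$ with $\sigma_m\subset X$. For these we have $d_m\subset D$. If $j'$ acts at one of them, then $\Psi_{j'}(d_m)$ is incompatible with $p_m$, and so $j'$ is not eligible at any later one. Also $j$ never acts at one of them, since $\Psi_j(D)=A$. Hence $j$ is eligible at only finitely many of them. But $\Psi_j(S(\sigma_m))\subset A$, so $j$ is eligible whenever $|p_m|\geq n(\sigma_m)$.

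\vspace{4pt}
Fix $\sigma^*\subset X$ so long that $n(\sigma)$ is defined for all $\sigma\supseteq\sigma^*$ in the domain of $S$, and all initial segments of $X$ extending $\sigma^*$ are early. Consider the tree of those $\sigma\supseteq\sigma^*$ such that every $\sigma'$ with $\sigma^*\subseteq\sigma'\subseteq\sigma$ is early.

This tree is $A$-computable. Indeed, if $\sigma$ is an immediate extension of an early string, then $\sigma$ is in the domain of $S$. We can then compute $n(\sigma)$, and list the marks $m$ until $|p_m|\geq n(\sigma)$. Now $X$ is an infinite path through this tree. It is the only one, since the initial segments of any infinite path are initial segments of $c_m$ for distinct marks $m$, and $c_m\rightarrow X$. So $X\leq_T A$, which is the required contradiction.
\end{proof}

We can now complete the proof of Theorem \ref{main}. Let $C>_T A$. Let $X$ be the path through $T$ which goes left or right at its $n$th branching according to $C(n)$, so that $A\oplus X\equiv_T C$. If $A\not\leq_T X$, put $B=X$. Otherwise $X$ is an $e$-path for some $e$, and $X\equiv_T C$. In this case let $B$ be the set $D$ given by Lemma \ref{second}.

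In either case $A\oplus B\equiv_T C$ and $A\not\leq_T B$, so that $B<_T C$. Thus the degree $\mathbf{a}$ of $A$ satisfies the cupping property. The existence of such a $B$ also shows that $A$ is incomputable, and so $\mathbf{a}$ is minimal by Lemma \ref{min}. Finally $\mathbf{a}\leq\mathbf{0}'$, and the inequality is strict because $\mathbf{0}'$ is not minimal. \qed

\begin{thebibliography}{DJS96}

\bibitem[DJS96]{DJS} R. Downey, C. Jockusch and M. Stob, Array nonrecursive degrees and genericity, in \emph{Computability, Enumerability, Unsolvability}, London Math. Soc. Lecture Note Ser. 224, Cambridge University Press, 1996, 93--104.

\bibitem[Ish99]{SI} S. Ishmukhametov, Weak recursive degrees and a problem of Spector, in \emph{Recursion Theory and Complexity (Kazan, 1997)}, de Gruyter, 1999, 81--87.

\bibitem[Ku\v{c}86]{AK} A. Ku\v{c}era, An alternative, priority-free, solution to Post's problem, in \emph{Mathematical Foundations of Computer Science 1986}, Lecture Notes in Comput. Sci. 233, Springer, 1986, 493--500.

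\bibitem[KL09]{KL} M. Kumabe and A.E.M. Lewis, A fixed-point-free minimal degree, \emph{J. London Math. Soc.} 80 (2009), 785--797.

\bibitem[Lew07]{AL1} A.E.M. Lewis, $\Pi^0_1$ classes, strong minimal covers and hyperimmune-free degrees, \emph{Bull. London Math. Soc.} 39 (2007), 892--910. arXiv:0711.0287.

\bibitem[Lew08]{AL2} A.E.M. Lewis, On a question of Slaman and Groszek, \emph{Proc. Amer. Math. Soc.} 136 (2008), 3663--3668.

\bibitem[Lew09]{AL3} A.E.M. Lewis, Strong minimal covers and a question of Yates: the story so far, in \emph{Logic Colloquium 2006}, Cambridge University Press, 2009, 213--228.

\bibitem[MM68]{MM} W. Miller and D.A. Martin, The degrees of hyperimmune sets, \emph{Z. Math. Logik Grundlagen Math.} 14 (1968), 159--166.

\bibitem[Sac61]{GS} G.E. Sacks, A minimal degree less than $\mathbf{0}'$, \emph{Bull. Amer. Math. Soc.} 67 (1961), 416--419.

\bibitem[Spe56]{CS} C. Spector, On degrees of recursive unsolvability, \emph{Ann. of Math.} 64 (1956), 581--592.

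\bibitem[Sri26]{KS} K. Srinivasan, Resolution of Yates's Problem: minimal degrees without strong minimal covers, preprint, 2026. arXiv:2612.30458.

\end{thebibliography}

\end{document}
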